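# Pieri rules for motivic Chern classes of Schubert cells and the HOMFLY polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Guo and Xiong proved hook Pieri and Murnaghan–Nakayama rules for equivariant Chern–Schwartz–MacPherson (CSM) classes of Schubert cells in the complete flag variety. We lift both rules to equivariant motivic Chern classes. Two permutations define a grid diagram, and hence a link. The Pieri coefficients are given by the HOMFLY polynomial of this link, and the Murnaghan–Nakayama coefficients by its Alexander–Conway polynomial. Every oriented link occurs. We also give, in all classical types, a product formula for multiplying an equivariant CSM class by any multilinear polynomial in the Chern roots.

## 1. Introduction and results

### 1.1. Previous results

Let $\mathcal V_k$ be the tautological bundle of rank $k$ on the flag variety $Fl_n$. Fan, Guo and Xiong [FGX] multiply the equivariant CSM class of a Schubert cell by a hook Schur polynomial or a power sum in the Chern roots of $\mathcal V_k^\vee$. To my knowledge, the best related results are the following.

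* **Motivic Chern classes.** Mihalcea, Naruse and Su [MNS] give a rule for multiplication by line bundles in all types. Fan, Guo, Su and Xiong [FGSX] give a Pieri rule on Grassmannians.
* **K-theoretic Schubert classes of $Fl_n$.** These correspond to the value $y=0$ of the motivic parameter. The Pieri rule of Lenart and Sottile [LS] has been extended to equivariant quantum K-theory by Fan, Guo, Li and Xiong [FGLX] and by Naito, Nguyen and Sagaki [NNS]. See also Samuel [Sa].
* **Other classical types.** Pieri rules for Schubert classes are known on isotropic Grassmannians [PR, LR]. On complete isotropic flag varieties there are the nonequivariant rule of Bergeron and Sottile [BS] for maximal isotropic special classes, and the type $B$ operator formula of Kirillov and Maeno [KM].

Theorem A treats the complete flag variety equivariantly, for arbitrary $y$, and for all hooks and power sums. Theorem B extends the cohomological Pieri rule to all classical types. Quantum products are not considered.

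### 1.2. The link of two permutations

Let $u,w\in S_n$. In an $n\times n$ grid, number the columns from left to right and the rows from bottom to top. In column $c$, put an O in row $u(c)$ and an X in row $w(c)$. Call the column *rising*, *falling* or *fixed* according as $u(c)<w(c)$, $u(c)>w(c)$ or $u(c)=w(c)$.

Ignore the fixed columns and their rows. Draw an oriented segment from O to X in each remaining column, and from X to O in each remaining row. Let vertical segments cross over horizontal ones. This is a diagram of an oriented link $L(u,w)$, which is empty if $u=w$.

We attach the following data to $(u,w)$.

* $m_+$ and $m_-$ are the numbers of rising and falling columns, and $m=m_++m_-$.
* $E=\{j:u^{-1}(j)<w^{-1}(j)\}$ is the set of rows whose segment points left. Put $\nu=|E|$ and $t^E=\prod_{j\in E}t_j$.
* $\mathrm{sl}$ is the writhe of the diagram minus the number of corners at which a downward segment meets a leftward segment. As usual, an upward strand crossing over a leftward strand is a positive crossing.
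* $\ell(u,w)=\ell(w)-\ell(u)$.

Fix $k\in[n]$. Write $u\le_k w$ if no column $c\le k$ is falling and no column $c>k$ is rising. This is the extended $k$-Bruhat order [FGX, §6]. Put
$$\Delta=\{u(c):c\le k,\ c\text{ fixed}\},\qquad N=\{u(c):c\text{ not fixed}\}.$$

The HOMFLY polynomial $P(L)\in\mathbb Z[v^{\pm1},z^{\pm1}]$ [FYH+, PT] is the invariant of oriented links with
$$v^{-1}P(L_+)-vP(L_-)=zP(L_0),\qquad P(L\sqcup\bigcirc)=\frac{v^{-1}-v}{z}P(L),\qquad P(\varnothing)=1.$$
For nonempty $L$, the quotient $P(L)/P(\bigcirc)$ is a Laurent polynomial. Its value at $v=1$ is the Alexander–Conway polynomial $\nabla_L(z)$.

### 1.3. Motivic Chern classes

Let $M_w=MC_y(Y(w)^\circ)\in K_T(Fl_n)[y]$ be the motivic Chern class of the cell $Y(w)^\circ=B^-wB/B$. Let $x_i=[(\mathcal V_i/\mathcal V_{i-1})^\vee]$, and define $t_j\in K_T(\mathrm{pt})$ by $x_i|_w=t_{w(i)}$. Let $a,v$ be indeterminates, and set
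$$q=-y,\qquad z=q^{-1/2}-q^{1/2},\qquad b=av^2.$$
Put $\theta_c=a$ for $c\le k$ and $\theta_c=b$ for $c>k$.

**Theorem A.** For every $u\in S_n$,
$$\prod_{i\le k}(1-ax_i)\prod_{i>k}(1-bx_i)\cdot M_u=\sum_{w\ge_k u}q^{\ell(u,w)/2}\,K(u,w)\;t^E\prod_{c\text{ fixed}}(1-\theta_ct_{u(c)})\cdot M_w,$$
where
$$K(u,w)=(-1)^{m_+}z^m a^\nu v^{-\mathrm{sl}}\,P(L(u,w)).\tag{1}$$

For $u<_kw$ we will see that the HOMFLY polynomial has the form
$$P(L(u,w))=P(\bigcirc)\sum_{l=0}^{\nu-1}P_l(z)\,v^{\mathrm{sl}+1+2l}.\tag{2}$$
Below, $e_i$ and $h_i$ vanish for $i<0$.

**Corollary 1 (hook Pieri rule).** Let $\Gamma=(\alpha+1,1^\beta)$. Then
$$s_\Gamma(x_1,\dots,x_k)M_u=s_\Gamma(t_{u(1)},\dots,t_{u(k)})M_u+\sum_{w>_ku}c^w_{u,\Gamma}M_w,$$
where
$$c^w_{u,\Gamma}=(-1)^{m_++\nu}q^{\ell(u,w)/2}z^{m-1}t^E\sum_{l=0}^{\nu-1}(-1)^lP_l(z)\,h_{\alpha-l}(t_{\Delta\cup N})\,e_{\beta-\nu+1+l}(t_\Delta).$$

This includes multiplication by all exterior and symmetric powers of $\mathcal V_k^\vee$.

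**Corollary 2 (Murnaghan–Nakayama rule).** For $r\ge1$,
$$p_r(x_1,\dots,x_k)M_u=p_r(t_{u(1)},\dots,t_{u(k)})M_u+\sum_{w>_ku}(-1)^{m_+-1}q^{\ell(u,w)/2}z^{m-1}\,\nabla_{L(u,w)}(z)\,t^E\,h_{r-\nu}(t_N)\,M_w.$$

These are the K-theoretic counterparts of Theorems 1 and 3 of [FGX]. The next result shows that the link polynomials cannot be avoided.

**Corollary 3 (universality).** Every nonempty oriented link is $L(u,w)$ for some $n$, $k$ and $u<_kw$ with no fixed column. For such a pair and $\alpha+\beta+1=\nu$,
$$c^w_{u,\Gamma}=\pm q^{\ell(u,w)/2}z^{n-1}t^EP_\alpha(z).$$
Consequently, computing $c^w_{u,\Gamma}|_{t=1}\in\mathbb Z[y]$ from $(u,w,k,\Gamma)$ is #P-hard.

### 1.4. CSM classes in all classical types

In type $A$, let $\mathcal I=[n]$ and $W=S_n$. In types $B_n,C_n,D_n$, let
$$\mathcal I=\{1<\dots<n<\bar n<\dots<\bar1\},$$
and view the Weyl group $W$ as the usual group of signed permutations of $\mathcal I$. Put $\gamma=2,1,0$ in types $B,C,D$ respectively.

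Let $\zeta_w=c^T_{\mathrm{SM}}(Y(w)^\circ)\in H_T^*(G/B)$. In cohomological statements, $x_i=c_1^T((\mathcal V_i/\mathcal V_{i-1})^\vee)$ and $x_i|_w=t_{w(i)}$, with $t_{\bar j}=-t_j$.

Take indeterminates $a_i,b_i$ for $i\in[n]$, and set $a_{\bar i}=a_i$ and $b_{\bar i}=-b_i$. For $u,w\in W$, define rising, falling and fixed columns $c\in\mathcal I$, and the set $\Delta$, as before.

Let $Z\subseteq\mathcal I$ be a nontrivial cycle of $u^{-1}w$. Since $u(Z)=w(Z)$, it has both rising and falling columns. Call $Z$ *sorted* if all its rising columns precede all its falling columns. Define its weight $\kappa(Z)$ as follows.

* If $Z$ is not sorted, then $\kappa(Z)=0$.
* Suppose $Z$ is sorted, and either the type is $A$ or $Z\ne\bar Z$. Let $c$ be its last rising column and $d$ its first falling column. Then
$$\kappa(Z)=(b_ca_d-a_cb_d)\prod_{i\in Z,\,i<c}b_i\prod_{i\in Z,\,i>d}(-b_i).$$
* If $Z=\bar Z$ is sorted, then $\kappa(Z)=\gamma\prod_{i\in Z\cap[n]}b_i$.

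A column $c$ is rising exactly when $\bar c$ is falling. Hence $\kappa(\bar Z)=\kappa(Z)$, and a cycle $Z=\bar Z$ is sorted exactly when its set of rising columns is $Z\cap[n]$.

**Theorem B.** In types $A,B,C,D$,
$$\prod_{i=1}^n(a_i+b_ix_i)\cdot\zeta_u=\sum_{w\in W}\ \prod_Z\kappa(Z)\prod_{i\in[n]\text{ fixed}}(a_i+b_it_{u(i)})\cdot\zeta_w.$$
Here $Z$ runs over the nontrivial cycles of $u^{-1}w$, taking only one from each pair $\{Z,\bar Z\}$.

In types $B,C,D$, call the columns $k+1,\dots,n,\bar n,\dots,\overline{k+1}$ *middle*. Let $W_k(u)$ be the set of $w$ such that no column $c\le k$ is falling and each cycle of $u^{-1}w$ has at most one middle column. For such $w$, define:

* $n_0$, the number of pairs $\{Z,\bar Z\}$ of nontrivial cycles with $Z\neq\bar Z$ and no middle column;
* $n_*$, the number of cycles with $Z=\bar Z$;
* $\rho=k-|\Delta|-n_0$.

**Corollary 4 (Pieri rule in types $B,C,D$).** With the convention $0^0=1$,
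$$c_r^T(\mathcal V_k^\vee)\cdot\zeta_u=\sum_{w\in W_k(u)}2^{n_0}\gamma^{n_*}\,e_{r-\rho}(t_\Delta)\,\zeta_w.$$
The same formula holds for the equivariant Schubert classes $[Y(w)]_T$ if the sum is restricted to $\ell(u,w)=\rho$.

At $t=0$ these coefficients are nonnegative, as predicted by the positivity conjecture of [FGX, §9] and Kumar [Ku].

**Sources of the method.** Computing structure constants by commutation in a Hecke algebra is standard; see [FGX, FGSX, MNS]. Factored dependence on $t$ appears in the rigidity theorem of [FGX] and, for $y=0$, in [FGLX, NNS]. The paper [FGLX] also checks a left recursion locally. The relation between Hecke algebras and $P$ goes back to [FYH+, J]. Galashin and Lam [GL] related an extreme coefficient of $P$ to point counts of positroid and Richardson varieties.

## 2. Recursions for the structure constants

Let $\pi_i:G/B\to G/P_i$ be the minimal parabolic projections, and let $w_0$ be the longest element of $W$.

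### 2.1. K-theory

We use the following result of [AMSS2], translated by $w_0$ to opposite cells. The operators
$$T_i=(1-qx_{i+1}/x_i)\,\pi_i^*\pi_{i*}-1$$
satisfy the braid relations and $(T_i+1)(T_i-q)=0$, and $M_u=T_{u^{-1}w_0}M_{w_0}$. The class $M_{w_0}$ is that of the fixed point $w_0$.

Since $\pi_i^*\pi_{i*}f=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$, every polynomial $f(x)$ satisfies the operator identity
$$f\,T_i=T_i\,(s_if)+(1-q)\,x_{i+1}\frac{f-s_if}{x_i-x_{i+1}}.\tag{3}$$

On polynomials in $t$, let $s_j$ exchange $t_j$ and $t_{j+1}$, and let $\partial_j=(1-s_j)/(t_j-t_{j+1})$.

**Lemma 5.** Let $F(x)$ be a polynomial. Suppose the polynomials $C_u^w(t)$ satisfy $C_{w_0}^w=\delta_{w,w_0}F(t_n,\dots,t_1)$. Suppose also that, whenever $s=s_j$, $su<u$ and $sw<w$,
$$C_{su}^{w}=sC_u^{sw}-z\,t_j\partial_jC_u^w,\qquad C_{su}^{sw}=sC_u^w-z\,\partial_j(t_jC_u^{sw}).\tag{4}$$
Then $F\,M_u=\sum_wq^{\ell(u,w)/2}C_u^wM_w$ for all $u$.

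*Proof.* For a polynomial $g(t)$, let $\hat g$ be multiplication by $g(x_n,\dots,x_1)$. Put $S_j=q^{-1/2}T_{n-j}$ and $S^u=q^{-\ell(u^{-1}w_0)/2}T_{u^{-1}w_0}$. Then (3) becomes
$$\hat g\,S_j=S_j\,\widehat{s_jg}-z\,\widehat{t_j\partial_jg}.$$
For $s=s_j$ and $sw<w$, the Hecke relations give $S^wS_j=S^{sw}$ and $S^{sw}S_j=S^w-zS^{sw}$.

We prove $FS^u=\sum_wS^w\widehat{C_u^w}$ by descending induction on $\ell(u)$. It holds for $u=w_0$. Assume it for $u$, let $su<u$, and multiply on the right by $S_j$. The left side becomes $FS^{su}$. For $sw<w$, the coefficients of $S^w$ and $S^{sw}$ on the right are the hats of
$$sC_u^{sw}-zt_j\partial_jC_u^w\qquad\text{and}\qquad sC_u^w-z\,sC_u^{sw}-zt_j\partial_jC_u^{sw}.$$
Since $\partial_j(t_jg)=sg+t_j\partial_jg$, these are the expressions in (4). This completes the induction.

Apply the identity to $M_{w_0}$, and use $\hat gM_{w_0}=g(t)M_{w_0}$. ∎

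### 2.2. Cohomology

The simple roots are $\alpha_i(x)=x_i-x_{i+1}$ for $i<n$, together with $\alpha_n(x)=x_n$, $2x_n$ or $x_{n-1}+x_n$ in type $B$, $C$ or $D$. By [AM, AMSS1], the operators
$$\mathcal T_i=(1+\alpha_i(x))\pi_i^*\pi_{i*}-1$$
define an action of $W$, and $\zeta_u=\mathcal T_{u^{-1}w_0}\zeta_{w_0}$. Since $\pi_i^*\pi_{i*}$ is the divided difference for $\alpha_i(x)$,
$$f\,\mathcal T_i=\mathcal T_i\,(s_if)+(f-s_if)/\alpha_i(x).$$
For a simple reflection $s$, put $\partial_s=(1-s)/\alpha_s(t)$, acting on polynomials in $t$.

**Lemma 6.** Suppose that $c_{w_0}^w=\delta_{w,w_0}F|_{w_0}$ and that
$$c_{su}^{sw}=s\,c_u^w-\partial_sc_u^{sw}\tag{5}$$
for all $u,w\in W$ and all simple $s$. Then $F\zeta_u=\sum_wc_u^w\zeta_w$.

*Proof.* Let $\hat g$ be obtained from $g(t)$ by $t_j\mapsto x_{w_0(j)}$, where $x_{\bar i}=-x_i$. Put $\mathcal S_s=\mathcal T_{w_0sw_0}$ and $\mathcal S^u=\mathcal T_{u^{-1}w_0}$. Then $\mathcal S^w\mathcal S_s=\mathcal S^{sw}$. Since $w_0$ sends simple roots to negatives of simple roots,
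$$\hat g\,\mathcal S_s=\mathcal S_s\,\widehat{sg}-\widehat{\partial_sg}.$$
The induction of Lemma 5 now gives $F\mathcal S^u=\sum_w\mathcal S^w\widehat{c_u^w}$. Apply this to the point class $\zeta_{w_0}$. ∎

## 3. Two adjacent rows of a grid

For a grid $(u,w)$, let $o_j=u^{-1}(j)$ and $\xi_j=w^{-1}(j)$ be the columns of the O and the X in row $j$. Define
$$I_{jj'}=\tfrac12\big[\operatorname{sgn}(o_j-o_{j'})+\operatorname{sgn}(\xi_j-\xi_{j'})-\operatorname{sgn}(o_j-\xi_{j'})-\operatorname{sgn}(\xi_j-o_{j'})\big],$$
with $\operatorname{sgn}0=0$. Note that $I_{j'j}=-I_{jj'}$.

**Lemma 7.** $\ \mathrm{sl}=\sum_{j<j'}I_{jj'}+\tfrac12(m_+-m_-)-\nu$.

*Proof.* For the point in column $c$ and row $j$, put
$$V_{cj}=\tfrac12[\operatorname{sgn}(w(c)-j)-\operatorname{sgn}(u(c)-j)],\qquad H_{cj}=\tfrac12[\operatorname{sgn}(o_j-c)-\operatorname{sgn}(\xi_j-c)].$$
At a corner, let $\varepsilon,\varepsilon'\in\{\pm1\}$ be the directions of the vertical and horizontal segments, with up and right positive.

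The number $-V_{cj}H_{cj}$ equals the sign of the crossing at a crossing. It equals $-\varepsilon\varepsilon'/4$ at a corner, and $0$ elsewhere. Substituting $c=\xi_{j'}$ in the first term of $V_{cj}$ and $c=o_{j'}$ in the second gives
$$-\sum_{c,j}V_{cj}H_{cj}=\tfrac12\sum_{j,j'}\operatorname{sgn}(j'-j)\,I_{jj'}=\sum_{j<j'}I_{jj'}.$$
Hence the writhe is $\sum_{j<j'}I_{jj'}+\frac14\sum_{\rm corners}\varepsilon\varepsilon'$.

Each segment has two corners. So the number of corners where a downward segment meets a leftward one is
$$\tfrac14\sum_{\rm corners}(1-\varepsilon)(1-\varepsilon')=\nu-\tfrac12(m_+-m_-)+\tfrac14\sum_{\rm corners}\varepsilon\varepsilon'.$$
Subtracting gives the lemma. ∎

Fix $s=s_j$ and consider the four grids $(u,w)$, $(u,sw)$, $(su,w)$, $(su,sw)$. For each such grid $G$, let $I(G)$ be its value of $I_{j,j+1}$, and let $G'$ be $G$ with rows $j$ and $j+1$ exchanged. Thus $I(G')=-I(G)$.

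For $i\ne j,j+1$, the sum $I_{ij}+I_{i,j+1}$ depends only on row $i$ and on the sets $\{o_j,o_{j+1}\}$ and $\{\xi_j,\xi_{j+1}\}$. So Lemma 7 gives
$$\mathrm{sl}(G)=\mathrm{const}+I(G)+\tfrac12(m_+(G)-m_-(G))-\nu(G),\tag{6}$$
with the same constant for all four grids.

Call a column *short* if both its marks lie in rows $j,j+1$. The four grids have the same short columns. Every other column has the same status (rising, falling or fixed) in all four.

**Lemma 8.**

1. Suppose there is no short column. If $I(G)=0$, then $L(G)$ and $L(G')$ are isotopic. If $I(G)=1$, then $(L(G),L(G'),L(G_0))$ is a skein triple $(L_+,L_-,L_0)$, where $G_0$ is either of the other two grids.
2. If there is exactly one short column, the four links are isotopic.
3. If there are two short columns, the links of the grids in which they are not fixed are obtained from the link of the other two grids by adding a split unknot.

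*Proof.* We use the arc presentation of a grid diagram [Cr]. Place the grid in $\mathbb R^2\times\{0\}$, viewed from above. Let $\Lambda=\mathbb R\times\{0\}\times\{1\}$, and write $\langle c\rangle=(c,0,1)$.

Replace the vertical segment in column $c$ by the broken line with the same endpoints passing through $\langle c\rangle$. This represents the same link, because the half-planes $\{c\}\times\mathbb R\times\mathbb R_{>0}$ are disjoint from each other and from the horizontal segments.

The link is now a union of arcs, one for each nonfixed row $i$. That arc runs from $\langle\xi_i\rangle$ to $\langle o_i\rangle$ in the *page* $\Pi_i$, the half-plane bounded by $\Lambda$ that contains row $i$. The pages occur around $\Lambda$ in the order of the rows. So the four links agree outside the wedge between $\Pi_j$ and $\Pi_{j+1}$. Draw the contents of this wedge as a diagram on one page, with the arc of row $j+1$ lying over the arc of row $j$.

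(1) The four endpoints are distinct. If the endpoints of the two arcs do not interleave on $\Lambda$, then $I(G)=0$. The arcs can then be drawn disjointly, so an isotopy exchanges their pages.

If the endpoints interleave, draw the arcs with one crossing. Exchanging the rows changes this crossing. Its oriented smoothing consists of two disjoint arcs with the other matching of X-columns to O-columns, so it gives $L(G_0)$.

The sign of the crossing and the number $I(G)$ both depend only on the cyclic order of the four endpoints. Both change sign when the rows are exchanged. It therefore suffices to consider $o_{j+1}<o_j<\xi_{j+1}<\xi_j$, where $I(G)=1$. Here we may take the upper strand to have direction $(-1,0,0)$ at the crossing, and the lower strand direction $(0,-j,1)$. The normal to $\Pi_j$ pointing towards $\Pi_{j+1}$ is $(0,1,j)$. These three vectors have determinant $j^2+1>0$, so the crossing is positive.

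(2) Let $c$ be the short column, and let $o\ne\xi$ be the other O-column and X-column. If $c$ is fixed, the wedge contains a single arc from $\langle\xi\rangle$ to $\langle o\rangle$. Otherwise it contains arcs $\langle\xi\rangle\to\langle c\rangle$ and $\langle c\rangle\to\langle o\rangle$. These can be drawn on one page so that they meet only at $\langle c\rangle$. Pushing their union off $\Lambda$ at that point gives the same single arc.

(3) The wedge contains either no arcs, or two parallel arcs with the same endpoints. In the latter case they bound a disc disjoint from the rest of the link. ∎

## 4. Proof of Theorem A

Call a grid $(u,w)$ *admissible* if $u\le_kw$. Define $K$ by (1) on admissible grids, and put $K=0$ on the others. Set
$$\omega(o,\xi;t)=\begin{cases}t&o<\xi,\\ 1-\theta_ot&o=\xi,\\ 1&o>\xi,\end{cases}\qquad C_u^w=K(u,w)\prod_{i=1}^n\omega(o_i,\xi_i;t_i).$$
We must check the hypotheses of Lemma 5 for $F=\prod_i(1-\theta_ix_i)$.

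**Initial condition.** If $u=w_0\ne w$, then the first nonfixed column is falling and the last is rising. So the grid is not admissible. Also $K(w_0,w_0)=1$. This gives the initial condition.

**Reduction to two rows.** Let $s=s_j$, $su<u$ and $sw<w$. Write $t=t_j$ and $t'=t_{j+1}$. Let $o<o'$ be the O-columns and $\xi<\xi'$ the X-columns of rows $j,j+1$.

Put $A=(u,w)$ and $B=(u,sw)$, so that $A'=(su,sw)$ and $B'=(su,w)$. The two rows contribute the weights
$$\omega_A=\omega(o',\xi';t)\,\omega(o,\xi;t'),\qquad \omega_B=\omega(o',\xi;t)\,\omega(o,\xi';t'),$$
and $\omega_{A'}=s\omega_A$, $\omega_{B'}=s\omega_B$. The other rows contribute a common factor not involving $t,t'$.

The table lists all thirteen relative positions of $o,o',\xi,\xi'$. In each case it gives scalars $\lambda,\mu$ with
$$t\,\partial_j\omega_A=\lambda\,s\omega_B,\qquad \partial_j(t\,\omega_B)=\mu\,s\omega_A.$$
In cases 7–12, $c$ denotes the short column.

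| case | position | $\omega_A$ | $\omega_B$ | $\lambda$ | $\mu$ |
|---|---|---|---|---|---|
| 1 | $o<o'<\xi<\xi'$ | $tt'$ | $tt'$ | $0$ | $1$ |
| 2 | $\xi<\xi'<o<o'$ | $1$ | $1$ | $0$ | $1$ |
| 3 | $o<\xi<\xi'<o'$ | $t'$ | $t'$ | $-1$ | $0$ |
| 4 | $\xi<o<o'<\xi'$ | $t$ | $t'$ | $1$ | $0$ |
| 5 | $o<\xi<o'<\xi'$ | $tt'$ | $t'$ | $0$ | $0$ |
| 6 | $\xi<o<\xi'<o'$ | $1$ | $t'$ | $0$ | $0$ |
| 7 | $o=\xi<o'<\xi'$ | $t(1-\theta_ct')$ | $t'$ | $1$ | $0$ |
| 8 | $o=\xi<\xi'<o'$ | $1-\theta_ct'$ | $t'$ | $\theta_c$ | $0$ |
| 9 | $o<\xi<o'=\xi'$ | $(1-\theta_ct)t'$ | $t'$ | $-1$ | $0$ |
| 10 | $\xi<o<o'=\xi'$ | $1-\theta_ct$ | $t'$ | $-\theta_c$ | $0$ |
| 11 | $o<o'=\xi<\xi'$ | $tt'$ | $(1-\theta_ct)t'$ | $0$ | $-\theta_c$ |
| 12 | $\xi<\xi'=o<o'$ | $1$ | $1-\theta_ct'$ | $0$ | $1$ |
| 13 | $o=\xi<o'=\xi'$ | $(1-\theta_{o'}t)(1-\theta_ot')$ | $t'$ | $\theta_o-\theta_{o'}$ | $0$ |

Thus (4) reduces to
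$$K(B)-K(B')=z\lambda K(A),\qquad K(A)-K(A')=z\mu K(B).\tag{7}$$
From the definition of $I$ we also have
$$I(A)=1-\tfrac12[\operatorname{sgn}(o'-\xi)+\operatorname{sgn}(\xi'-o)],\qquad I(B)=\tfrac12[\operatorname{sgn}(\xi'-o')+\operatorname{sgn}(o-\xi)].\tag{8}$$

**Cases 1–6: no short column.** The four grids have the same $m_\pm$, and either all or none are admissible. Assume that all are. By (8), $\mu=I(A)$ and $\lambda=I(B)$.

If $I(G)=0$, then $G$ and $G'$ have isotopic links, equal $\nu$, and equal $\mathrm{sl}$. Hence $K(G)=K(G')$.

If $I(G)=1$, we are in one of cases 1–4. All four grids then have the same $\nu$, and $I(G_0)=0$. By (6), $\mathrm{sl}(G)=\mathrm{sl}(G_0)+1$ and $\mathrm{sl}(G')=\mathrm{sl}(G_0)-1$. Lemma 8(1) and the skein relation give
$$K(G)-K(G')=zK(G_0).$$
If $I(G)=-1$, apply this to $G'$. This proves (7).

**Cases 7–12: one short column.** By Lemma 8(2), the four links are isotopic. The two grids in which $c$ is fixed have $I=0$ and the same value of $K$. This proves the equation in (7) for which $\lambda$ or $\mu$ is zero. Let $G_0$ be either of these grids.

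Let $G_\uparrow$ and $G_\downarrow=G_\uparrow'$ be the grids in which $c$ is rising and falling. Put
$$\eta=\nu(G_\uparrow)-\nu(G_0)=\nu(G_\downarrow)-\nu(G_0).$$
These are as follows.

| case | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|
| $G_\uparrow$ | $B'$ | $B'$ | $B$ | $B$ | $A$ | $A'$ |
| $\eta$ | 0 | 1 | 0 | 1 | 1 | 0 |

In each case the remaining equation of (7) is
$$K(G_\downarrow)-K(G_\uparrow)=z\,\theta_c^{\,\eta}K(G_0).\tag{9}$$
By (8), $I(G_\uparrow)=\eta-\frac12=-I(G_\downarrow)$. So (6) gives
$$\mathrm{sl}(G_\uparrow)=\mathrm{sl}(G_0),\qquad \mathrm{sl}(G_\downarrow)=\mathrm{sl}(G_0)-2\eta.$$

If $G_0$ is not admissible, all terms of (9) vanish. Suppose it is admissible.

* For $c\le k$, we get $K(G_\downarrow)=0$ and $K(G_\uparrow)=-za^\eta K(G_0)$.
* For $c>k$, we get $K(G_\uparrow)=0$ and $K(G_\downarrow)=za^\eta v^{2\eta}K(G_0)=zb^\eta K(G_0)$.

Both give (9).

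**Case 13: two short columns.** Both columns are fixed in $A$ and $A'$, so $K(A)=K(A')$. In $B$, column $o$ is falling and column $o'>o$ is rising, so $K(B)=0$.

The grid $B'$ is admissible exactly when $A$ is admissible and $o\le k<o'$. If this fails, then $K(B')=0=\lambda K(A)$.

Otherwise, passing from $A$ to $B'$ increases each of $m_+,m_-,\nu$ by one. It decreases $\mathrm{sl}$ by one, by (6), and it adds a split unknot. Therefore
$$K(B')=-z^2av\cdot\frac{v^{-1}-v}{z}K(A)=-z(a-b)K(A)=-z\lambda K(A).$$

This proves (7) in all cases, and Theorem A follows. ∎

## 5. Proofs of Corollaries 1–3

**The expansion (2).** The initial condition and the recursion (4) show that $C_u^w\in\mathbb Z[z,a,b,t_1,\dots,t_n]$. The coefficient of $t^E$ in $C_u^w$ is $K(u,w)$, so $K(u,w)\in\mathbb Z[z,a,b]$.

Since $b=av^2$, formula (1) shows that $v^{-\mathrm{sl}}P$ is a polynomial in $v^2$ of degree at most $\nu$. For a nonempty link it is divisible by $1-v^2$. This gives (2), and also
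$$K(u,w)=(-1)^{m_+-1}z^{m-1}(b-a)\sum_{l=0}^{\nu-1}P_l(z)\,b^la^{\nu-1-l}\qquad(u<_kw).\tag{10}$$

**Proof of Corollaries 1 and 2.** We use the classical identity (see [FGX, §4])
$$\mathcal H:=\frac1{b-a}\Big(\prod_{i\le k}\frac{1-ax_i}{1-bx_i}-1\Big)=\sum_{\alpha,\beta\ge0}b^\alpha(-a)^\beta s_{(\alpha+1,1^\beta)}(x_1,\dots,x_k).\tag{11}$$
Divide Theorem A by $\prod_{i=1}^n(1-bx_i)=\prod_{j=1}^n(1-bt_j)$, working with power series in $a,b$. The coefficient of $M_u$ in $\mathcal HM_u$ is $\mathcal H|_u$. By (10), the coefficient of $M_w$ for $w>_ku$ is
$$(-1)^{m_+-1}q^{\ell(u,w)/2}z^{m-1}t^E\Big(\sum_lP_l\,b^la^{\nu-1-l}\Big)\frac{\prod_{j\in\Delta}(1-at_j)}{\prod_{j\in\Delta\cup N}(1-bt_j)}.$$
All other coefficients vanish. Taking the coefficient of $b^\alpha(-a)^\beta$ gives Corollary 1.

At $a=b$ we have $\mathcal H=\sum_{r\ge1}b^{r-1}p_r(x_1,\dots,x_k)$. Since $\sum_lP_l=\nabla_{L(u,w)}$, this gives Corollary 2. ∎

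**Proof of Corollary 3.** By Alexander's theorem, the link is the closure of a braid, say with $g$ strands and $f$ crossings. Draw the braid with vertical strands pointing up. At each crossing, let the under-strand turn horizontally, pass beneath its neighbour, and continue upward along an unused vertical line just beyond that neighbour. Close the braid on the right by $g$ nested rectangular arcs.

After renumbering the coordinates, this is a grid diagram of size $n=f+2g$. Its first $k=f+g$ columns are rising and its last $g$ are falling. Hence $u<_kw$ and $\Delta=\varnothing$. When $\alpha+\beta+1=\nu$, only the term $l=\alpha$ survives in Corollary 1, which gives the stated formula.

A link diagram can be converted to a closed braid in polynomial time [V]. At most $n$ structure constants then determine its HOMFLY polynomial, and hence its Jones polynomial. Computing the Jones polynomial is #P-hard [JVW]. This proves hardness under polynomial-time Turing reductions. ∎

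**Example.** Take $k=3$, $u=12345$ and $w=34512$. The link is the left-handed trefoil, with
$$P/P(\bigcirc)=-v^{-4}+(2+z^2)v^{-2}.$$
Here $m_+=3$, $m=5$, $E=\{1,2\}$, $\mathrm{sl}=-5$ and $\ell(u,w)=6$. The coefficients of $M_w$ in $[\Lambda^2\mathcal V_3^\vee]M_u$ and $[\operatorname{Sym}^2\mathcal V_3^\vee]M_u$ are therefore
$$q(1-q)^4t_1t_2\qquad\text{and}\qquad(1+q^2)(1-q)^4t_1t_2.$$
Their difference, the coefficient for $p_2$, contains the Alexander polynomial $1-q+q^2$.

## 6. Proofs of Theorem B and Corollary 4

**Proof of Theorem B.** Let $c_u^w$ be the proposed coefficient of $\zeta_w$. We check the hypotheses of Lemma 6. Outside type $A$, we first allow all signed permutations $u,w$ and an arbitrary value of $\gamma$.

Write $[c,d]=b_ca_d-a_cb_d$. Note that $(u,w)$ and $(su,sw)$ have the same cycles. Also, the factor $a_c+b_ct_{u(c)}$ of a fixed column is unchanged under $c\mapsto\bar c$.

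*Step 1: the reflections $s=s_j$ with $j<n$.* Call $c\in\mathcal I$ short if $u(c),w(c)\in\{j,j+1\}$. A column $c$ such that neither $c$ nor $\bar c$ is short has the same status in $(u,w)$, $(su,sw)$ and $(u,sw)$. Only fixed short columns contribute factors involving $t_j$ or $t_{j+1}$.

Suppose every short column is fixed in $(u,w)$; this includes the case of no short column. Then $c_{su}^{sw}=sc_u^w$, and $c_u^{sw}$ does not involve $t_j,t_{j+1}$. So (5) holds.

Next suppose there is exactly one short column $c$, and it is not fixed. It is rising in one of $(u,w)$, $(su,sw)$ and falling in the other. Let $\kappa_\uparrow$ and $\kappa_\downarrow$ be the corresponding weights of its cycle $Z$.

In $(u,sw)$, the columns $c$ and $\bar c$ are fixed, and $Z$ is replaced by $Z_0=Z\setminus\{c,\bar c\}$. This cycle is nontrivial, because the other O-column and X-column of rows $j,j+1$ are distinct. Cycles other than $Z,\bar Z$ are unchanged. Equation (5) therefore reduces to
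$$\kappa_\uparrow-\kappa_\downarrow=b_c\,\kappa(Z_0).\tag{12}$$
If $Z_0$ is not sorted, all terms vanish. Assume it is sorted.

If $Z=\bar Z$, then $(\kappa_\uparrow,\kappa_\downarrow)$ equals $(b_c\kappa(Z_0),0)$ for $c\in[n]$, and $(0,-b_c\kappa(Z_0))$ otherwise. So (12) holds.

If $Z\ne\bar Z$, or the type is $A$, let $f$ be the last rising and $d$ the first falling column of $Z_0$. The same two pairs of values occur for $c<f$ and for $c>d$ respectively. For $f<c<d$, cancelling common factors turns (12) into the identity
$$b_f[c,d]+b_d[f,c]=b_c[f,d].$$

Finally, suppose there are two nonfixed short columns $c,d$, with $u(c)=j+1$ and $u(d)=j$. They form a cycle. Its weight in $(su,sw)$ minus its weight in $(u,w)$ is $[c,d]-0$ if $c<d$, and $0-[d,c]$ if $c>d$. In both cases this equals
$$[c,d]=-\partial_s\big((a_c+b_ct_{j+1})(a_d+b_dt_j)\big),$$
which is (5).

*Step 2: the sign change $\sigma=(n\ \bar n)$.* We check (5) with $\partial_\sigma=\gamma(1-\sigma)/(2t_n)$. This is the required operator in types $B$ and $C$.

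Let $c=u^{-1}(\bar n)$. If $w(c)\ne n$, then $c_{\sigma u}^{\sigma w}=\sigma c_u^w$ and $c_u^{\sigma w}$ does not involve $t_n$. So (5) holds.

If $w(c)=n$, then $\{c,\bar c\}$ is a cycle, with $c$ falling in $(u,w)$ and rising in $(\sigma u,\sigma w)$. Its weight in the latter minus its weight in the former is
$$\gamma b_c=-\partial_\sigma(a_c-b_ct_n).$$
Again (5) holds.

*Step 3: type $D$.* For $\gamma=0$, Step 2 says that $c_{\sigma u}^{\sigma w}=\sigma c_u^w$. Conjugating (5) for $s_{n-1}$ by $\sigma$ then gives (5) for $\sigma s_{n-1}\sigma$, with root $t_{n-1}+t_n$. This is the remaining simple reflection of $D_n$.

*Step 4: the initial condition.* Suppose $u$ reverses the order of $\mathcal I$. Then the least column of any nontrivial cycle is falling, so no nontrivial cycle is sorted. Thus $c_u^w=\delta_{u,w}F|_u$, where $F=\prod_i(a_i+b_ix_i)$.

This $u$ is $w_0$, except in type $D_n$ with $n$ odd. In that case $w_0=\sigma u$, and the identity $c_{\sigma u}^{\sigma w}=\sigma c_u^w$ gives the initial condition. ∎

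**Proof of Corollary 4.** Apply Theorem B to $\prod_{i\le k}(1+\tau x_i)$. Then $a_c=1$ for all $c$, and $b_c$ equals $\tau$, $0$, $-\tau$ on the first, middle and last blocks of $\mathcal I$.

Consider a sorted cycle $Z\ne\bar Z$ with last rising column $c$ and first falling column $d$. Its weight is nonzero exactly when $c,d$ lie in different blocks and no other column of $Z$ is middle. Hence a cycle $Z\ne\bar Z$ has nonzero weight exactly when its columns in the first block are rising, those in the last block are falling, and at most one is middle. The weight is then $2\tau^{|Z|-1}$ with no middle column, and $\tau^{|Z|-1}$ with one.

A cycle $Z=\bar Z$ has an even number of middle columns. Its weight is $\gamma\tau^{|Z|/2}$ if it has none and its columns in $[k]$ are rising. Otherwise its weight is $0$.

So the coefficient of $\zeta_w$ is
$$2^{n_0}\gamma^{n_*}\tau^\rho\prod_{j\in\Delta}(1+\tau t_j)$$
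for $w\in W_k(u)$, and $0$ otherwise. Taking the coefficient of $\tau^r$ proves the CSM formula.

The lowest-degree term of $\zeta_w$ is $[Y(w)]_T$ [AM]. So a nonzero term on the right begins in degree $\ell(w)+r-\rho$. Since Schubert classes are linearly independent over $H_T^*(\mathrm{pt})$, the terms of least degree cannot cancel. The left side has no component of degree below $\ell(u)+r$, so $\ell(u,w)\ge\rho$ for every nonzero term. Taking the component of degree $\ell(u)+r$ gives the Schubert formula. ∎

**Remark.** Theorem B also sharpens [FGX] in type $A$. Take $a_i=1$ and $b_i=-\theta_i$. If $u^{-1}w$ has $g$ nontrivial cycles, then
$$\prod_Z\kappa(Z)=(b-a)^g(-a)^{m_+-g}b^{m_--g}$$
for $u\le_kw$, and the product is $0$ otherwise. By (11), for $u<_kw$ the nonequivariant hook coefficient is
$$\binom{g-1}{m_+-1-\beta}\quad\text{if }\alpha+\beta+1=m-g,$$
and $0$ otherwise. This evaluates the number of peakless paths in [FGX, Theorem 1]. Replacing $[k]$ by any subset $A\subseteq[n]$ in the definition of $\theta_i$ computes the products by $s_\Gamma(x_A)$ and $p_r(x_A)$. For these, [FGX] gives a reduction to the nonequivariant case.
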